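# Entropy production in active Rouse polymers of arbitrary sequence and propulsion statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Active polymers dissipate energy continuously, but only part of this dissipation shows up as an arrow of time in the motion of their monomers. We calculate this part for Rouse polymers in a thermal bath. A Rouse chain with independently propelled beads is time reversible if and only if all beads have the same reversible Gaussian propulsion. The non-zero steady-state entropy production reported for a uniform chain of active Ornstein–Uhlenbeck particles therefore vanishes. For an arbitrary sequence of such particles we obtain the exact rate as a sum over pairs of beads. In a linear copolymer the rate is bounded above and below by the number of junctions, with constants independent of the length, and we evaluate it in closed form for a long diblock. On a ring of given composition, the diblock is the unique minimiser and the maximally even sequence is the unique maximiser. For active Brownian and run-and-tumble beads we obtain the exact low-temperature asymptotics, also in the presence of anharmonic interactions. A uniform Rouse chain of $N$ such beads produces entropy at a rate of order $N/T$, although its two-point correlations are those of the reversible Gaussian chain.

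## 1. Introduction

Motile cells, motor-driven filaments and self-propelled colloids turn chemical energy into persistent motion [1, 2]. Stochastic thermodynamics measures their distance from equilibrium by comparing the probability of a trajectory with that of its time reverse [3]. An experiment usually records positions and not propulsion forces. The relevant entropy production is then that of the positions alone, with the propulsion averaged out. This average can be done exactly for active Ornstein–Uhlenbeck particles (AOUPs), whose propulsion is Gaussian [4, 5].

A single AOUP in a harmonic trap turns out to be reversible [6, 7]. Much less is known for active Brownian particles (ABPs) and run-and-tumble particles (RTPs), which are propelled at a fixed speed. Knight, Kaveh and Pruessner developed an expansion in the speed [8]. Knight and Pruessner used it to find the leading, eighth-order term for one harmonically trapped RTP, and argued that the harmonic AOUP is the only reversible trapped particle [9].

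Active polymers add connectivity and sequence to this problem [10, 11, 12]. Dutta [13] applied the method of Ref [4] to a Rouse chain of identical AOUPs. He found no entropy production without a thermal bath, and reported a non-zero steady-state value with one. Non-uniform driving has been studied through harmonic chains with local temperatures [14], currents between filament modes [15], and two-point measures of irreversibility for coloured noise [16]. Mecke and Kroy [17] recently calculated the entropy production of a non-uniformly active filament, treating the active forces as part of the trajectory. These works do not give the dependence of the position-only rate on sequence and length, or its value for strong non-Gaussian propulsion.

Here we address both questions. We show that a Rouse chain has exactly two sources of irreversibility: differences between its beads, and propulsion that is not a reversible Gaussian process. The chain of Ref [13] has neither. For AOUP beads we solve the problem for every sequence, in Eq (12), and deduce the dependence on length and the extremal sequences. For beads of fixed speed we derive the low-temperature law, Eq (23). It is not perturbative in the speed, the persistence time or the interactions, and it is not limited to harmonic springs.

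Section 2 introduces the chain and the linear map that reverses its motion. Section 3 defines the entropy production. The results are derived in Section 4 and discussed in Section 5, with the longer calculations in three appendices.

## 2. The dynamics of a Rouse chain

We consider $N\ge2$ beads in $d$ dimensions with drag coefficient $\gamma$ and interaction potential $\Phi$. They obey

$$
\dot{\mathbf x}_i=\mathbf f_i(\mathbf X)+\boldsymbol\xi_i,\qquad \boldsymbol\xi_i=\mathbf v_i+\sqrt{2D}\,\dot{\mathbf W}_i, \tag{1}
$$

where $\mathbf f_i=-\nabla_i\Phi/\gamma$ and $D=k_BT/\gamma$. The $\mathbf W_i$ are standard Brownian motions and the propulsion velocities $\mathbf v_i$ are stationary with zero mean. All these processes are independent.

For an AOUP bead each component of $\mathbf v_i$ is Gaussian with correlation $(D_{a,i}/\tau_i)e^{-|t|/\tau_i}$. Each component of its total noise then has the spectrum

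$$
\nu_i(\omega)=2D+\frac{2D_{a,i}}{1+\omega^2\tau_i^2}. \tag{2}
$$

For a bead of fixed speed, $\mathbf v_i=v_i\mathbf e_i$ with $|\mathbf e_i|=1$. The direction diffuses on the sphere (ABP, $d\ge 2$) or is redrawn uniformly at Poisson times (RTP). In both cases $\langle\mathbf e_i(t)\cdot\mathbf e_i(0)\rangle=e^{-|t|/\tau_i}$, so the spectrum is again Eq (2), with $D_{a,i}=v_i^2\tau_i/d$.

For a Rouse polymer with spring constant $\kappa$ we have $\mathbf f=-L\mathbf X$. Here $L$ is $k=\kappa/\gamma$ times the discrete Laplacian of a linear chain or of a ring ($N\ge3$). Its orthonormal eigenvectors $\phi_p$ are the Rouse modes, with rates $0\le\lambda_p\le4k$. We make no continuum approximation. In the steady state the internal modes are stationary, and positions are measured from the centre of mass at time zero.

With $\partial_t\to-i\omega$, we define

$$
R(\omega)=(L-i\omega)^{-1},\qquad U(\omega)=(L+i\omega)(L-i\omega)^{-1}=I+2i\omega R(\omega). \tag{3}
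$$

Since $L$ is real and symmetric, $U$ is symmetric and unitary. In the time domain it is the filter

$$
U(t)=-\delta(t)I+2Le^{-Lt}\,\mathbf 1_{t>0}. \tag{4}
$$

Because $\mathbf X=R\boldsymbol\xi$, we have $\boldsymbol\xi+2\mathbf f=\dot{\mathbf X}+\mathbf f=-U\boldsymbol\xi$. The reversed trajectory $\mathbf X(-t)$ therefore solves Eq (1) with the noise

$$
\overleftarrow{\boldsymbol\xi}(t)=(U\boldsymbol\xi)(-t). \tag{5}
$$

The matrix $U$ always mixes neighbouring beads. If a set $S$ of beads is joined to the rest by $n_S$ bonds, Appendix A shows that

$$
\sum_{i\in S,\,j\notin S}|U_{ij}|^2\ge n_S\,\ell(\omega),\qquad |U_{ii}|^2\ge\ell(\omega),\qquad \ell(\omega)=\frac{4k^2\omega^2}{(\omega^2+16k^2)^2}. \tag{6}
$$

For $\omega\neq0$ the matrix with entries $|U_{ij}|^2$ is thus doubly stochastic and irreducible, with a positive diagonal. In particular every $|U_{ij}|$ is strictly less than one.

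## 3. Entropy production

We use the same definition as Refs [4, 5, 9, 13]. The weight $\mathcal P[\mathbf X|\mathbf X_0]$ of a trajectory of duration $\mathcal T$ is its Onsager–Machlup weight averaged over the stationary law of the propulsion. The entropy production $\Sigma$ is the logarithm of the ratio of the forward and reversed weights.

For $D>0$ and a given propulsion history $\mathbf w$, the weight is proportional to

$$
\exp\Big[-\frac1{4D}\int|\dot{\mathbf X}-\mathbf f-\mathbf w|^2\,\mathrm dt-\frac12\int\nabla\cdot\mathbf f\,\mathrm dt\Big]
$$

in the Stratonovich convention. On expanding the square, the average over $\mathbf w$ factorises over the beads into $\prod_iZ_i[\dot{\mathbf x}_i-\mathbf f_i]$, where

$$
Z_i[\mathbf y]=\mathbb E\exp\Big[\frac1{2D}\int_0^{\mathcal T}\mathbf w\cdot\mathbf y\,\mathrm dt-\frac1{4D}\int_0^{\mathcal T}|\mathbf w|^2\,\mathrm dt\Big]. \tag{7}
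$$

Here $\mathbb E$ averages over an independent copy $\mathbf w$ of $\mathbf v_i$. The only remaining term that is odd under reversal is $\int\mathbf f\cdot\dot{\mathbf X}\,\mathrm dt/2D=-\Delta\Phi/2k_BT$. For AOUPs, ABPs and RTPs the law of $\mathbf w$ is invariant under $\mathbf w(t)\to-\mathbf w(\mathcal T-t)$. The reversed path then carries the factors $Z_i[\dot{\mathbf x}_i+\mathbf f_i]$, and

$$
\Sigma=-\frac{\Delta\Phi}{k_BT}+\sum_i\ln\frac{Z_i[\boldsymbol\xi_i]}{Z_i[\boldsymbol\xi_i+2\mathbf f_i]}. \tag{8}
$$

The first term has zero mean in the steady state. We study the rate

$$
\sigma=\lim_{\mathcal T\to\infty}\frac{\langle\Sigma\rangle}{\mathcal T}. \tag{9}
$$

It measures the irreversibility of the positions, and can vanish while the beads dissipate heat.

## 4. Entropy production in polymers

### 4.1. Reversible Rouse chains

We first allow arbitrary propulsion statistics, which may differ from bead to bead, and any $D\ge0$. We assume only that the cumulant functions of all orders exist and are absolutely integrable, as they are for the three models above.

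A steady-state trajectory and its noise determine each other. The chain is therefore reversible exactly when the noise in Eq (5) has the same law as $\boldsymbol\xi$.

Fix $n\ge2$ Cartesian indices, and let $C_i(\omega_1,\dots,\omega_n)$, with $\sum_a\omega_a=0$, be the Fourier transform of the corresponding $n$th cumulant of $\boldsymbol\xi_i$. Cumulants that involve different beads vanish, and time reversal takes $C_i$ to its complex conjugate. Reversibility thus requires

$$
\overline{C_i}=\sum_j\Big(\prod_{a=1}^nU_{ij}(\omega_a)\Big)C_j\qquad\text{for all }i. \tag{10}
$$

Let $n\ge3$ and let all $\omega_a$ be non-zero. The rows of $U$ are unit vectors, so the Cauchy–Schwarz inequality gives

$$
\sum_j\prod_a|U_{ij}(\omega_a)|\le\max_j|U_{ij}(\omega_3)|<1 .
$$

Applying Eq (10) to the bead with the largest $|C_i|$ shows that all $C_i$ vanish at these frequencies. By continuity they vanish everywhere, so every propulsion is Gaussian.

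For $n=2$, Eq (10) reads $\overline{C_i}=\sum_j|U_{ij}|^2C_j$. An irreducible stochastic matrix has only constant fixed vectors, so $\operatorname{Re}C_i$ does not depend on $i$. If its diagonal is positive it has no eigenvalue $-1$, so $\operatorname{Im}C_i=0$. All beads therefore have the same real spectral matrix, which is the condition for a common reversible Gaussian law.

Conversely, for such noise the unitary filter $U$ and the reversal both leave the covariance, and hence the law, unchanged. We have shown the following.

*A Rouse chain is reversible in the steady state if and only if all its beads have the same reversible Gaussian propulsion.*

This is an analogue of Weiss's theorem for linear time series [18] and its multivariate versions [19]. Here the sources may have arbitrary memory.

In particular, the uniform AOUP chain has $\sigma=0$, as also follows by applying Ref [6] to each Rouse mode. This corrects Ref [13]. The local and non-local terms in Eq (33) of that work contain $\frac{\mathrm d}{\mathrm dt}\langle\tilde{\mathbf x}_p^2\rangle$ and $(\partial_t+\partial_s)\langle\tilde{\mathbf x}_p(t)\cdot\tilde{\mathbf x}_p(s)\rangle$, where $\tilde{\mathbf x}_p$ is a mode amplitude. Both are zero in the steady state.

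### 4.2. Active Rouse chain with an arbitrary sequence

Now let the beads be AOUPs with arbitrary $D_{a,i}\ge0$ and $\tau_i$, and let $D>0$. The average in Eq (7) is Gaussian. Up to a constant, $\ln Z_i[\mathbf y]$ is one half of a quadratic form in $\mathbf y$ whose kernel has the Fourier transform $1/2D-1/\nu_i(\omega)$. The corrections near the two ends of the time interval decay exponentially [5] and do not affect $\sigma$.

Each component of $\boldsymbol\xi_i+2\mathbf f_i=-(U\boldsymbol\xi)_i$ has the spectrum $\sum_j|U_{ij}|^2\nu_j$. Eq (8) therefore gives

$$
\sigma=\frac d{4\pi}\int_{-\infty}^\infty\mathrm d\omega\sum_i\Big(\frac1{\nu_i}-\frac1{2D}\Big)\Big(\sum_j|U_{ij}|^2\nu_j-\nu_i\Big). \tag{11}
$$

The terms with $1/2D$ cancel by unitarity, leaving the integrand $\sum_{ij}|U_{ij}|^2(\nu_j/\nu_i-1)$. Combining the terms $(i,j)$ and $(j,i)$, we obtain

$$
\boxed{\;\sigma=\frac d{4\pi}\sum_{i<j}\int_{-\infty}^\infty\mathrm d\omega\,|U_{ij}(\omega)|^2\,\frac{[\nu_i(\omega)-\nu_j(\omega)]^2}{\nu_i(\omega)\,\nu_j(\omega)}.\;} \tag{12}
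$$

This holds for all lengths, activities and persistence times. By Eq (6) it is strictly positive unless all the spectra coincide. It agrees with the general spectral formula for Gaussian processes [20], and it has the Landauer form familiar from heat transport in harmonic lattices [21]. The transmission between beads $i$ and $j$ is $|U_{ij}|^2=4\omega^2|R_{ij}|^2$, which does not depend on the activities.

To resolve the rate into Rouse modes, let $\nu=\operatorname{diag}(\nu_i)$ and write the integrand as $\operatorname{tr}(\nu^{-1}U\nu U^\dagger)-N$. The eigenvalues $u_p=(\lambda_p+i\omega)/(\lambda_p-i\omega)$ of $U$ satisfy $\operatorname{Re}(u_p\bar u_q)-1=-|u_p-u_q|^2/2$. In the mode basis we find

$$
\sigma=-\frac d{2\pi}\sum_{p\ne q}\int_{-\infty}^\infty\mathrm d\omega\;\nu_{pq}\,(\nu^{-1})_{pq}\,\frac{\omega^2(\lambda_p-\lambda_q)^2}{(\lambda_p^2+\omega^2)(\lambda_q^2+\omega^2)}. \tag{13}
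$$

No mode contributes on its own. For white noise and $d=2$, Eq (13) reduces to the thermal term, Eq (4a), of Ref [17].

### 4.3. Linear copolymers

Consider two species of AOUP beads, $A$ and $B$, with different spectra. Eq (12) becomes

$$
\sigma=\frac d{4\pi}\int_{-\infty}^\infty\chi\,\Theta\,\mathrm d\omega,\qquad\chi=\frac{(\nu_A-\nu_B)^2}{\nu_A\nu_B},\qquad\Theta=\sum_{i\in A,\,j\in B}|U_{ij}|^2. \tag{14}
$$

The contrast $\chi$ is bounded and decays at least as fast as $\omega^{-4}$. We call a bond between unlike beads a junction, and denote the number of junctions by $n_J$. Eq (6) gives $\Theta\ge n_J\ell$.

For an upper bound, consider the block $i\le m<j$ of $U$, which connects the two sides of the $m$th bond. For a linear chain this block has rank one, by Eq (A.2). It is part of a unitary matrix, so its only non-zero singular value is at most one. Hence $\sum_{i\le m<j}|U_{ij}|^2\le1$. Every unlike pair is separated by at least one junction, so $\Theta\le n_J$, and

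$$
n_J\,\frac d{4\pi}\int_{-\infty}^\infty\ell\,\chi\,\mathrm d\omega\;\le\;\sigma\;\le\;n_J\,\frac d{4\pi}\int_{-\infty}^\infty\chi\,\mathrm d\omega. \tag{15}
$$

*The entropy production of a linear copolymer lies between two fixed positive multiples of its number of junctions, whatever its length and sequence.*

It is therefore extensive for a random copolymer and bounded for a diblock. The upper bound is a single-channel limit of the kind known for heat flow [22]. Its constant cannot be improved, since a dumbbell has $\Theta=4k^2/(4k^2+\omega^2)$, which tends to one for stiff springs.

For a diblock, Appendix A gives the limit of $\Theta$ as both blocks become long. Since $\Theta\le1$, dominated convergence yields

$$
\sigma_{\rm diblock}\to\frac d{4\pi}\int_0^\infty\Big(1-\frac{\omega}{\sqrt{\omega^2+16k^2}}\Big)\chi(\omega)\,\mathrm d\omega. \tag{16}
$$

Suppose that $A$ is active, with parameters $D_a$ and $\tau$, and that $B$ is passive. With $P=D_a/D$, the contrast is

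$$
\chi=\frac{P}{1+\omega^2\tau^2}-\frac{P}{1+P+\omega^2\tau^2}.
$$

The substitution $z=\sqrt{\omega^2+16k^2}$ makes the integral elementary:

$$
\sigma_{\rm diblock}\to\frac{dP}{4\pi\tau}\Big[\psi(4k\tau)-\frac1{\sqrt{1+P}}\,\psi\Big(\frac{4k\tau}{\sqrt{1+P}}\Big)\Big],\qquad\psi(s)=\frac\pi2-\frac{\arccos s}{\sqrt{1-s^2}}. \tag{17}
$$

For $s>1$ the last fraction is $\operatorname{arccosh}s/\sqrt{s^2-1}$. As $\tau\to0$ the rate tends to $dkP^2/[\pi(1+P)]$. For these two species the upper bound in Eq (15) equals $n_J\,(dP/4\tau)\,[1-(1+P)^{-1/2}]$.

### 4.4. Ring copolymers

On a ring, $U_{ij}$ depends only on $r=j-i$ modulo $N$. Eq (14) then reads

$$
\sigma=\sum_{i\in A,\,j\in B}J(j-i),\qquad J(r)=\frac d{4\pi}\int_{-\infty}^\infty|U_{0r}|^2\chi\,\mathrm d\omega .
$$

Appendix A shows that $|U_{0r}|^2$ is strictly convex on $1\le r\le N-1$ at every non-zero frequency. The same is then true of $J(r)$, for any two species. This allows us to use the convexity argument that Hubbard [23] and Pokrovsky and Uimin [24] introduced for one-dimensional Wigner lattices.

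Let the $M$ beads of type $A$, with $1\le M\le N-1$, be at $i_1<\dots<i_M$. Set $i_{m+M}=i_m+N$ and define the gaps $g_{m,l}=i_{m+l}-i_m$. Subtracting the $AA$ pairs from all pairs that start on an $A$ bead gives

$$
\sigma=M\sum_{r=1}^{N-1}J(r)-\sum_{l=1}^{M-1}\sum_{m=1}^MJ(g_{m,l}). \tag{18}
$$

For each $l$ the gaps satisfy $\sum_mg_{m,l}=lN$ and $l\le g_{m,l}\le N-M+l$.

By strict convexity, $\sum_mJ(g_{m,l})$ is smallest exactly when every gap equals $\lfloor lN/M\rfloor$ or $\lceil lN/M\rceil$. The maximally even sequence $i_m=\lfloor mN/M\rfloor$ achieves this for all $l$ at once. Writing $\hat J$ for the linear interpolation of $J$, we get

$$
\sigma_{\max}=M\Big[\sum_{r=1}^{N-1}J(r)-\sum_{l=1}^{M-1}\hat J(lN/M)\Big]. \tag{19}
$$

In any maximiser, the numbers $i_m-mN/M$ differ from one another by less than one. If the largest occurs at $m_0$, then $i_m=i_{m_0}+\lfloor(m-m_0)N/M\rfloor$. The maximiser is therefore unique up to rotation.

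Similarly, $\sum_mJ(g_{m,l})$ is largest exactly when every gap is an endpoint of the interval $[l,\,N-M+l]$. A single block of $A$ beads has this property for all $l$, and for $M\ge2$ the case $l=1$ excludes every other sequence. Counting the unlike pairs of the diblock gives

$$
\sigma_{\min}=\sum_{r=1}^{N-1}\min(r,\,N-r,\,M,\,N-M)\,J(r). \tag{20}
$$

*Among rings of given length and composition, the diblock uniquely minimises the entropy production and the maximally even sequence uniquely maximises it, up to rotation.*

Neither sequence depends on the temperature, the spring constant, the activities or the persistence times.

### 4.5. Active chain with beads of fixed speed

We finally take ABP or RTP beads with speeds $v_i\ge0$. Here $\Phi$ may be any smooth potential with bounded second derivatives, so that anharmonic bonds, soft excluded volume and external traps are allowed. We assume that for small $D$ there is a steady state in which $\langle|\Phi|\rangle$ and $\langle|\mathbf f|^2\rangle$ are finite. The statements below hold for both the upper and the lower limit in Eq (9).

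Define

$$
\mathbf u_i=v_i\mathbf e_i+2\mathbf f_i .
$$

Without thermal noise, $-\mathbf u_i$ is the propulsion that bead $i$ would need in order to retrace its path. Itô's formula and the stationarity of $\langle\Phi\rangle$ give $\sum_i\langle\mathbf f_i\cdot(\mathbf f_i+v_i\mathbf e_i)\rangle=-D\langle\nabla\cdot\mathbf f\rangle$. Hence

$$
\sum_i\langle|\mathbf u_i|^2\rangle=\sum_iv_i^2-4D\langle\nabla\cdot\mathbf f\rangle=\sum_iv_i^2+O(D). \tag{21}
$$

In particular $\langle|\mathbf u_i|\rangle$ and $\langle|\mathbf f|\rangle$ stay bounded as $D\to0$. Eq (1) then bounds the mean displacement in a time $t$ by a constant times $t+\sqrt{Dt}$. Since $\mathbf f$ is Lipschitz, $\langle|\mathbf u_i(t)-\mathbf u_i(0)|\rangle\to0$ as $t\to0$, uniformly for small $D$.

Appendix B shows that any stationary process $\mathbf u$ with these two properties satisfies

$$
\frac D{\mathcal T}\Big\langle\ln Z_i\big[\mathbf u+\sqrt{2D}\,\dot{\mathbf W}_i\big]\Big\rangle=\frac{v_i}2\langle|\mathbf u|\rangle-\frac{v_i^2}4+o(1), \tag{22}
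$$

where $\mathcal T\to\infty$ first and then $D\to0$. In Eq (8) we apply this to the numerator with $\mathbf u=v_i\mathbf e_i$ and to the denominator with $\mathbf u=\mathbf u_i$. The result is $D\sigma=\frac12\sum_iv_i(v_i-\langle|\mathbf u_i|\rangle)+o(1)$. Eq (21) turns it into a sum of squares:

$$
\boxed{\;D\sigma=\frac14\sum_{i=1}^N\Big\langle\big(|v_i\mathbf e_i+2\mathbf f_i|-v_i\big)^2\Big\rangle+o(1),\qquad D\to0.\;} \tag{23}
$$

*At low temperature, the entropy production is the mean square mismatch between the speed needed to run the motion backwards and the speed the beads have, divided by $4D$.*

The right-hand side is an equal-time average, although the path weight is non-Markovian and non-Gaussian.

For a Rouse chain the average converges to its value at $D=0$. If all beads have speed $v$ and persistence time $\tau$, Appendix C gives

$$
\frac{k\tau}{256\,d\,(1+4k\tau)^2}\;\le\;\lim_{D\to0}\frac{D\sigma}{Nv^2}\;\le\;\frac12, \tag{24}
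$$

and the convergence is uniform in $N$. The entropy production of a uniform ABP or RTP chain is thus extensive and diverges as $1/T$. The AOUP chain with $D_a=v^2\tau/d$ has exactly the same two-point correlations, but $\sigma=0$.

Eq (23) also applies to the single trapped RTP of Ref [9], with $d=1$ and $f=-kx$. At $D=0$ the variable $y=kxe/v$ has a density proportional to $(1+y)^{b}(1-y)^{b-1}$ on $(-1,1)$, with $b=1/(2k\tau)$ [25]. Therefore

$$
\lim_{D\to0}D\sigma=v^2\big\langle\min\{y^2,(1-y)^2\}\big\rangle, \tag{25}
$$

which equals $5v^2/48$ at $k\tau=1/2$. The growth $\sigma\propto(v^2/D)^4$ found in Ref [9] at weak propulsion thus gives way to $\sigma\propto v^2/D$ at strong propulsion.

## 5. Conclusions

We have determined when an active Rouse polymer is irreversible, and calculated its entropy production in the two main cases. Uniform AOUP activity leaves no arrow of time in the positions, even in a thermal bath. For AOUP copolymers the rate is known exactly and scales with the number of junctions. On a ring it is smallest for the diblock and largest for the maximally even sequence. Beads of fixed speed make even a uniform chain irreversible, with an extensive low-temperature rate given by an equal-time average.

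Three limitations remain. The extremal sequences are established only for rings, and end effects may change them in linear chains. Eq (23) gives the leading term without a rate of convergence, and it does not cover hard-core potentials. Finally, we have neglected hydrodynamic interactions, which correlate the thermal noise on different beads.

## Appendix A. Calculation of the response matrix

**The bounds in Eq (6).** Let $H$ be the diagonal projector on $S$. Then

$$
[L,H]=(L-i\omega)\,[H,R]\,(L-i\omega).
$$

The squared Frobenius norms of the two commutators are $2k^2n_S$ and $2\sum_{i\in S,j\notin S}|R_{ij}|^2$. The squared operator norm of $L-i\omega$ is at most $\omega^2+16k^2$. Hence

$$
\sum_{i\in S,\,j\notin S}|R_{ij}|^2\ge\frac{k^2n_S}{(\omega^2+16k^2)^2},
$$

and multiplying by $4\omega^2$ gives the first bound. The second follows from $L_{ii}\ge k$ and

$$
|\operatorname{Im}U_{ii}|=\sum_p\phi_p(i)^2\frac{2|\omega|\lambda_p}{\lambda_p^2+\omega^2}\ge\frac{2|\omega|L_{ii}}{\omega^2+16k^2}.
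$$

**Explicit forms.** For $\omega>0$, define $\theta=\alpha-i\beta$ by $\cosh\theta=1-i\omega/2k$, with $\alpha>0$ and $0<\beta<\pi/2$. The real and imaginary parts give

$$
\cos\beta=\frac1{\cosh\alpha},\qquad\sin\beta=\tanh\alpha,\qquad\omega=2k\sinh\alpha\tanh\alpha. \tag{A.1}
$$

In particular $\beta=\arctan(\sinh\alpha)<\alpha$. Substitution into $(L-i\omega)R=I$ verifies that

$$
R_{ij}=\frac{\cosh[(i-\frac12)\theta]\,\cosh[(N-j+\frac12)\theta]}{k\sinh\theta\,\sinh N\theta}\qquad(i\le j) \tag{A.2}
$$

for the linear chain, and

$$
R_{0r}=\frac{\cosh[(N/2-r)\theta]}{2k\sinh\theta\,\sinh(N\theta/2)}\qquad(0\le r\le N) \tag{A.3}
$$

for the ring. We also use $|\cosh s\theta|^2=\frac12(\cosh2s\alpha+\cos2s\beta)$ for real $s$.

**The long diblock.** For large $m$,

$$
\sum_{i\le m}\big|\cosh[(i-\tfrac12)\theta]\big|^2\sim\frac{e^{2m\alpha}}{8\sinh\alpha}.
$$

Moreover $|\sinh N\theta|^2\sim e^{2N\alpha}/4$ and $|\sinh\theta|^2=\sinh^2\alpha+\sin^2\beta$. When both $m$ and $N-m$ tend to infinity, Eqs (A.1) and (A.2) give

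$$
\Theta\to\frac{\omega^2}{4k^2\sinh^2\alpha\,|\sinh\theta|^2}=\frac1{1+\cosh^2\alpha}=\frac12\Big(1-\frac\omega{\sqrt{\omega^2+16k^2}}\Big).
$$

Since $\Theta$ and $\chi$ are even in $\omega$, Eq (16) follows.

**Convexity on the ring.** By Eq (A.3), for $1\le r\le N-1$ the transmission $|U_{0r}|^2$ is a positive constant times $\cosh2s\alpha+\cos2s\beta$, with $s=N/2-r$. The second derivative of this function is

$$
4\alpha^2\cosh2s\alpha-4\beta^2\cos2s\beta\ge4(\alpha^2-\beta^2)>0 .
$$

## Appendix B. Low-temperature limit of the path weight

We prove Eq (22), dropping the bead index. The case $v=0$ is trivial, so let $v>0$. The process $\mathbf u$ may depend on $\mathbf W$ in any way. Write the auxiliary propulsion in Eq (7) as $\mathbf w=v\mathbf e$. Then

$$
Z=e^{-v^2\mathcal T/4D}\;\mathbb E\,e^{G+F},\qquad G=\frac v{2D}\int\mathbf e\cdot\mathbf u\,\mathrm dt,\qquad F=\frac v{\sqrt{2D}}\int\mathbf e\cdot\mathrm d\mathbf W. \tag{B.1}
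$$

We use two properties of the Markov process $\mathbf e$. Both hold uniformly in its starting point.

(i) $\sup_{t\le\delta}|\mathbf e(t)-\mathbf e(0)|\to0$ in probability as $\delta\to0$.

(ii) For $h>0$ and $0<\epsilon<1$ there is $p>0$ such that, for every unit vector $\mathbf n$, the event that $|\mathbf e(t)-\mathbf n|\le\epsilon$ throughout $[\epsilon h,h]$ has probability at least $p$.

For an RTP, (ii) requires only one suitable tumble before time $\epsilon h$ and no other tumble before time $h$. For an ABP it follows from the positivity of the heat kernel on the sphere and the positive probability of staying in a small cap. Below we cut $[0,\mathcal T]$ into blocks. An incomplete last block contributes nothing after division by $\mathcal T\to\infty$.

**The thermal term.** Fix $K>0$ and use blocks of length $\delta=KD/v^2$. Let $\bar{\mathbf e}(t)$ be the value of $\mathbf e$ at the start of the current block, and split $F=F_1+F_2$ according to $\mathbf e=\bar{\mathbf e}+(\mathbf e-\bar{\mathbf e})$.

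The first part obeys $|F_1|\le(v/\sqrt{2D})\sum|\Delta\mathbf W|$, where the sum is over the increments in the blocks. This bound does not depend on $\mathbf e$, and its mean is at most $\sqrt{dK/2}$ per block. For the second part, Jensen's inequality, the Gaussian average over $\mathbf W$ and the Markov property give

$$
\langle\ln\mathbb E\,e^{\pm F_2}\rangle\le\ln\mathbb E\exp\Big[\frac{v^2}{4D}\int|\mathbf e-\bar{\mathbf e}|^2\,\mathrm dt\Big]\le\frac{\mathcal T}\delta\,\eta,
$$

where

$$
\eta=\ln\sup_{\mathbf e(0)}\mathbb E\exp\Big[\frac K4\sup_{t\le\delta}|\mathbf e(t)-\mathbf e(0)|^2\Big].
$$

Together these show that $(D/\mathcal T)\langle\ln\mathbb E\,e^{\pm F}\rangle\le v^2\big(\sqrt{d/2K}+\eta/K\big)$. By (i) and bounded convergence, $\eta\to0$ as $D\to0$ at fixed $K$. Since $K$ is arbitrary,

$$
\frac D{\mathcal T}\langle\ln\mathbb E\,e^{\pm F}\rangle\le o(1). \tag{B.2}
$$

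**Upper bound.** Since $\mathbf e\cdot\mathbf u\le|\mathbf u|$, Eq (B.2) gives

$$
\frac D{\mathcal T}\langle\ln\mathbb E\,e^{G+F}\rangle\le\frac v2\langle|\mathbf u|\rangle+o(1).
$$

**Lower bound.** The Cauchy–Schwarz inequality gives

$$
\ln\mathbb E\,e^{G+F}\ge2\ln\mathbb E\,e^{G/2}-\ln\mathbb E\,e^{-F}.
$$

Now use blocks of a fixed length $h$, starting at times $t_m$. For a given history $\mathbf u$, restrict $\mathbb E\,e^{G/2}$ to the event that (ii) occurs in every block, with $\mathbf n$ along $\mathbf u(t_m)$. This event has probability at least $p^{\mathcal T/h}$. On it, each block satisfies

$$
\int\mathbf e\cdot\mathbf u\,\mathrm dt\ge(1-3\epsilon)\,h\,|\mathbf u(t_m)|-\int|\mathbf u(t)-\mathbf u(t_m)|\,\mathrm dt .
$$

Averaging and using Eq (B.2), we obtain

$$
\frac D{\mathcal T}\langle\ln\mathbb E\,e^{G+F}\rangle\ge\frac v2\Big[(1-3\epsilon)\langle|\mathbf u|\rangle-\sup_{t\le h}\langle|\mathbf u(t)-\mathbf u(0)|\rangle\Big]-\frac{2D}h\ln\frac1p-o(1).
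$$

Letting $D\to0$ and then $h,\epsilon\to0$ matches the upper bound and proves Eq (22). The error depends on $\mathbf u$ only through a bound on $\langle|\mathbf u|\rangle$ and its modulus of continuity in the mean.

## Appendix C. Bounds for the uniform chain of fixed-speed beads

**Convergence.** For a Rouse chain, $\mathbf f_i$ is the sum of independent active and thermal parts. The active part has mean square at most $v^2$, because $\|LR\|\le1$. The thermal part has mean square $dDL_{ii}\le2dkD$. The averages in Eq (23) therefore converge to their values at $D=0$. These bounds do not depend on $N$, and $\mathbf f_i$ involves at most three beads. The error per bead in Eqs (21)–(23) is thus uniform in $N$.

The upper bound in Eq (24) follows from $D\sigma=\frac v2\sum_i(v-\langle|\mathbf u_i|\rangle)+o(1)$.

**Lower bound.** At $D=0$ we have $\mathbf u_i=-(U\mathbf v)_i=\mathbf a+\mathbf b$. Here $\mathbf a$ comes from the propulsion of bead $i$, and $\mathbf b=\sum_{j\ne i}\mathbf b_j$ from that of the other beads. These vectors are independent, and their laws are invariant under rotations and reflections.

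Unitarity gives $\langle|\mathbf a|^2\rangle+\langle|\mathbf b|^2\rangle=v^2$. By Eq (6), each of the two terms is at least $\rho v^2$, where

$$
\rho=\int_{-\infty}^\infty\frac{\tau\,\ell(\omega)}{\pi(1+\omega^2\tau^2)}\,\mathrm d\omega=\frac{k\tau}{2(1+4k\tau)^2}.
$$

Hence $\langle|\mathbf a|^2\rangle\langle|\mathbf b|^2\rangle\ge\rho v^4/2$.

Next,

$$
\int_0^\infty|(Le^{-Lt})_{ij}|\,\mathrm dt\le\sum_p|\phi_p(i)\phi_p(j)|\le1,
$$

so Eq (4) gives $|\mathbf a|\le3v$ and $|\mathbf b_j|\le2v$. It follows that

$$
\langle|\mathbf a|^4\rangle\le9v^2\langle|\mathbf a|^2\rangle,\qquad\langle|\mathbf b|^4\rangle\le\sum_j\langle|\mathbf b_j|^4\rangle+3\langle|\mathbf b|^2\rangle^2\le7v^2\langle|\mathbf b|^2\rangle .
$$

The symmetry $\mathbf b\to-\mathbf b$, the parallelogram identity and isotropy give, in turn,

$$
\langle(|\mathbf u_i|-v)^2\rangle\ge\frac14\Big\langle\big(|\mathbf a+\mathbf b|-|\mathbf a-\mathbf b|\big)^2\Big\rangle\ge\Big\langle\frac{(\mathbf a\cdot\mathbf b)^2}{|\mathbf a|^2+|\mathbf b|^2}\Big\rangle=\frac1d\Big\langle\frac{|\mathbf a|^2|\mathbf b|^2}{|\mathbf a|^2+|\mathbf b|^2}\Big\rangle .
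$$

By the Cauchy–Schwarz inequality, the last expression is at least

$$
\frac1d\,\frac{\langle|\mathbf a|^2\rangle^2\langle|\mathbf b|^2\rangle^2}{\langle|\mathbf a|^4\rangle\langle|\mathbf b|^2\rangle+\langle|\mathbf a|^2\rangle\langle|\mathbf b|^4\rangle}\ge\frac{\langle|\mathbf a|^2\rangle\langle|\mathbf b|^2\rangle}{16\,d\,v^2}\ge\frac{\rho v^2}{32\,d}.
$$

Inserting this in Eq (23) gives the lower bound in Eq (24).
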